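\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\rd}[1]{\overline{#1}}
\newcommand{\val}{\kw{val}}
\newcommand{\load}{\kw{load}}
\newcommand{\Tr}{\kw{Tr}}
\newcommand{\Mass}{\kw{Mass}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Verifying Cake-Cutting, Succinctly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Slice is a language for writing cake-cutting protocols. Bertram, Lai, and Hsu
showed that a Slice protocol is envy-free exactly when a certain formula of
linear real arithmetic is valid. Their formula has a conjunct for each path
through the protocol and each ordering of the marks on that path, so a protocol
of size $N$ can yield a formula of size $2^{\Omega(N\log N)}$.

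We reduce this size to $O(N\log N)$, for any number of agents, and we allow
constant points and polynomial operations. We then prove, with no complexity
assumption, that $N\log N$ is optimal among quantifier-free translations that
either do not inspect the protocol's constants or preserve its counterexamples.
Finally, we show that checking envy-freeness is coNP-complete for linear
operations and $\forall\mathbb{R}$-complete for polynomial ones, already for
two agents and one conditional.
\end{abstract}

\section{Introduction}

Someone hands you a procedure for sharing a cake and promises that nobody will
prefer anyone else's share. How long a formula must you check before you can
believe them? The promise, called \emph{envy-freeness}, ranges over all the
preferences the agents might have, so it is not obvious that a finite formula
about real numbers can express it at all.

\paragraph{Verifying envy-freeness.}
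Bertram, Levinson, and Hsu~\cite{slice} introduced the language Slice and
translated its programs into formulas that quantify over preferences. Bertram,
Lai, and Hsu~\cite{faster} removed these quantifiers. Their main theorem states
that a well-formed protocol $e$ is envy-free if and only if a formula
\begin{equation}\label{eq:old}
  \bigwedge_{b\in B(e)}\ \bigwedge_{S\in S_b}\varphi_{b,S}
\end{equation}
is valid. Here $b$ ranges over the paths of $e$, $S$ ranges over the total
orders of the marks made on $b$, and $\varphi_{b,S}$ is a formula of linear real
arithmetic. Hence envy-freeness is decidable. We know of no later improvement of
this theorem.

Both conjunctions are large. There can be exponentially many paths, and a path
with $k$ marks has $k!$ orders. The theorem also requires linear operations, and
it excludes constant points other than $0$ and $1$.

\paragraph{Our work: verification conditions of optimal size.}
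We replace (\ref{eq:old}) by one quantifier-free formula of size $O(N\log N)$,
where $N$ is the size of the protocol (Theorem~\ref{thm:main}). Constant points
and polynomial operations are allowed, and the formula is linear whenever the
operations are.

Recording every agent's value at every mark would already take quadratically
many variables. We use $O(N)$ point masses for all the agents together. The
affine type system of~\cite{faster} guarantees that each mass lies in at most
one of the pieces that the protocol forms. This turns every query, even on a
piece with many intervals, into a difference of two prefix sums. All these sums
can be checked at once by sorting.

The logarithm cannot be removed. Two agents whose marks coincide can simulate a
table lookup, and $N$ lookups can single out $N^{\Omega(N)}$ separated
counterexamples. Counting connected components then gives an $\Omega(N\log N)$
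lower bound (Theorem~\ref{thm:lower}). It applies to every translation into
quantifier-free real arithmetic, linear or not, that treats constants
symbolically or preserves all counterexamples. The same construction settles the
complexity class of the verification problem (Theorem~\ref{thm:complete}). Our
results are theoretical: we have not implemented the translation.

\paragraph{Outline.}
We recall the model (Section~\ref{sec:model}) and the language
(Section~\ref{sec:lang}), encode executions without listing paths
(Section~\ref{sec:constraints}), and encode preferences without listing orders
(Section~\ref{sec:sparse}). Lower bounds (Section~\ref{sec:lower}) and related
work (Section~\ref{sec:rw}) follow. The appendix contains full proofs.

\section{Cake-Cutting Preliminaries}\label{sec:model}

There are $n\ge2$ agents, named $1,\dots,n$, and the cake is $[0,1]$. A
\emph{piece} $X$ is a union of finitely many intervals $[l_i,r_i]$ of the cake.
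We write $X^\circ=\bigcup_i(l_i,r_i]$.

A \emph{valuation} is given by a continuous nondecreasing function $F$ with
$F(0)=0$ and $F(1)=1$. It assigns $V[l,r]=F(r)-F(l)$ to an interval and extends
additively to pieces. It is \emph{piecewise uniform} if its density is constant
on some piece and zero elsewhere. A \emph{valuation set} has one valuation $V_a$
for each agent $a$. An allocation $(A_1,\dots,A_n)$ of pieces is
\emph{envy-free} if $V_a(A_a)\ge V_a(A_b)$ for all $a,b$.

Protocols use the two Robertson--Webb queries~\cite{rw}. The query
$\kw{eval}_a(X)$ returns $V_a(X)$, and $\kw{mark}_a([l,r],t)$ returns some $y$
with $V_a[l,y]=t$. Either way the protocol learns one equation. An
\emph{observation} is a triple $(a,X,t)$, and a valuation set \emph{satisfies}
it if $V_a(X)=t$.

\section{Language and Type System}\label{sec:lang}

The language and its types are those of~\cite{faster}. We state what our proofs
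use, and then prove a stronger form of disjointness.

\subsection{Syntax}
\begin{align*}
e::={}&\mathit{lit}\mid x\mid(e_1,\dots,e_j)\mid
  \kw{let}\ x_1,\dots,x_j=\kw{split}\ e_1\ \kw{in}\ e_2\\
 &\mid\kw{if}\ e_1\ \kw{then}\ e_2\ \kw{else}\ e_3\mid o(e_1,\dots,e_j)
  \mid\kw{divide}(e_1,e_2)\\
 &\mid\kw{piece}(e_1,\dots,e_j)\mid\kw{mark}_a(e_1,e_2)\mid\kw{eval}_a(e)
\end{align*}
Tuples have at least two components, and a $\kw{split}$ with one binder binds
the whole value. Literals are Booleans, rational points of the cake, intervals
with rational endpoints ($\kw{cake}$ is $[0,1]$), and read-only copies of such
an interval or of a piece with one such interval.\footnote{The remaining
literals of a well-formed program of~\cite{faster} are abbreviations. Tuples and
pieces can be built by their constructors, and valuation literals by
$\kw{eval}$. A read-only piece with endpoints in $\{0,1\}$ has the same values
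as $[0,0]$ or $[0,1]$.}

The \emph{linear operations} are the Boolean connectives, comparisons of two
points or two numbers, addition of numbers, and multiplication of a number by a
rational constant. The \emph{polynomial operations} also include the product of
two numbers.

The \emph{size} $N$ of an expression is the number of nodes of its syntax tree,
binders included. The size of a formula is its number of symbols. In both cases
a constant or a variable counts as one symbol. ``Polynomial time'' refers to bit
length, as usual.

\subsection{Types}
The base types are $\kw{Bool}$, $\kw{Point}$, $\kw{Vltn}$ (numbers), the affine
types $\kw{Intvl}$ and $\kw{Piece}$, and their read-only versions
$\rd{\kw{Intvl}}$ and $\rd{\kw{Piece}}$. There are also products. The
constructors $\kw{divide}$ and $\kw{piece}$ take affine intervals, while queries
take read-only arguments. Operations involve only Booleans, points and numbers.

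In a judgement $\Gamma;\Delta\vdash e:\tau$, the types in $\Gamma$ contain no
affine type. Each rule distributes $\Delta$ disjointly among the subexpressions,
except that the two branches of a conditional share their part. When
$\kw{split}$ binds an affine variable $w$ in $\Delta$, it also binds a read-only
copy $\rd w$ in $\Gamma$.

A \emph{protocol} is a closed expression of type $\kw{Piece}^n$. It must contain
a tuple with $n$ components, so $n\le N$.

\subsection{Semantics}
Evaluation is call-by-value. The expression $\kw{divide}([l,r],y)$ returns
$([l,y],[y,r])$ if $l\le y\le r$, and is stuck otherwise. It is useful to let
queries answer arbitrarily at first:
\begin{itemize}
\item $\kw{eval}_a(X)$ returns any real $t$ and records $(a,X,t)$;
\item $\kw{mark}_a([l,r],t)$ returns any $y\in[l,1]$ and records $(a,[l,y],t)$.
\end{itemize}
A \emph{trace} is a complete evaluation under these rules. Traces preserve
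types, and execute each node at most once.

A trace is a \emph{run} on a valuation set if that set satisfies all recorded
observations. Runs are the big-step derivations
of~\cite{faster}.\footnote{Their rule for $\kw{mark}$ does not require $y\le r$.
Requiring it changes one inequality in Figure~\ref{fig:constraints} and nothing
else.} A run is \emph{envious} if its result is not envy-free for that valuation
set. We write $e\vDash E$, and call $e$ envy-free, if $e$ has no envious run.

\subsection{Disjointness}
A protocol is \emph{disjoint} if its affine interval literals have pairwise
disjoint interiors, for instance if $\kw{cake}$ is the only one and occurs once.
Well-formed protocols in the sense of~\cite{faster} are disjoint, and that paper
shows that they return disjoint allocations. We need the same conclusion for all
pieces formed along the way, even if the queries are answered inconsistently.

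\begin{lemma}\label{lem:disjoint}
In a trace of a disjoint protocol, list the arguments $[l,r]$ of all executed
$\kw{piece}$ nodes. The corresponding sets $(l,r]$ are pairwise disjoint.
\end{lemma}

\section{Constraints}\label{sec:constraints}

We now describe all traces of a protocol $e$ by one formula.

\paragraph{Logical syntax.}
We use quantifier-free real arithmetic with Boolean variables, extended for now
by \emph{sum terms}. If $\cL$ is a list of pairs (key, weight) of terms, then
$\cL[z]$ denotes the total weight of the entries with key at most $z$. We put
$\cL(z,z']=\cL[z']-\cL[z]$. Section~\ref{sec:sums} eliminates these terms.

\paragraph{Codes.}
Number the nodes of $e$ by $2,\dots,N+1$, and let $H=N+2$. Each node $u$ has a
pair $c_u=(c_u^1,c_u^2)$ of real variables, its \emph{code}. Unless it is a
binder, it also has a Boolean variable $d_u$, meaning that $u$ is executed.

Tuples are stored in a heap of \emph{cells}. A tuple node $u$ with children
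$v_1,\dots,v_j$ has cells with addresses $uH+i$ and contents $c_{v_i}$. A node
$u=\kw{divide}(v_1,v_2)$ has cells with addresses $uH+1$ and $uH+2$ and contents
$(c^1_{v_1},c^1_{v_2})$ and $(c^1_{v_2},c^2_{v_1})$. For $h=1,2$, the list
$\cH^h$ pairs each address with coordinate $h$ of its content. Addresses are
distinct integers, so
\[\load(z)=\bigl(\cH^1(z-1,z],\ \cH^2(z-1,z]\bigr)\]
is the content of the cell whenever $z$ is an address.

Under an assignment to the variables, codes \emph{represent} values as follows.
A value and its read-only copy are treated alike.
\begin{itemize}
\item $(t,0)$ represents the number, point or Boolean $t$, with Booleans as $0,1$.
\item $(l,r)$ represents the interval $[l,r]$, or a literal piece with just that
interval.
\item $(u-1,u)$ represents a piece if $u$ is a $\kw{piece}$ node, $d_u$ holds,
and the codes of the children of $u$ are the intervals of the piece.
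\item $(uH,0)$ represents a tuple if the contents of the cells of $u$ represent
its components.
\end{itemize}

\paragraph{Constraints.}
The formula $\Tr(e)$ asserts $d_{\mathrm{root}}$, and asserts
$d_v\Leftrightarrow d_u$ for each child $v$ of each node $u$, with one
exception. If $u$ is $\kw{if}\ v_1\ \kw{then}\ v_2\ \kw{else}\ v_3$, then the
branches satisfy
\[d_{v_2}\Leftrightarrow(d_u\wedge c^1_{v_1}=1),\qquad
  d_{v_3}\Leftrightarrow(d_u\wedge c^1_{v_1}\ne1).\]
It also asserts that each $d_u$ implies the constraint in
Figure~\ref{fig:constraints}.

\begin{figure}[t]
\centering
\begin{tabular}{@{}l@{\quad}l@{}}
\toprule
Node $u$ & Constraint\\
\midrule
literal & $c_u$ is the code of the literal\\
variable with binder $b$ & $c_u=c_b$\\
$(v_1,\dots,v_j)$ & $c_u=(uH,0)$\\
$\kw{let}\ b_1,\dots,b_j=\kw{split}\ v_1\ \kw{in}\ v_2$ &
  $c_u=c_{v_2}$ and $c_{b_i}=\load(c^1_{v_1}+i)$ for all $i$\\
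 & (if $j=1$, use $c_{b_1}=c_{v_1}$ instead of $\load$)\\
$\kw{if}\ v_1\ \kw{then}\ v_2\ \kw{else}\ v_3$ &
  $(d_{v_2}\Rightarrow c_u=c_{v_2})\wedge(d_{v_3}\Rightarrow c_u=c_{v_3})$\\
$o(v_1,\dots,v_j)$ & $c_u=(o(c^1_{v_1},\dots,c^1_{v_j}),0)$\\
$\kw{divide}(v_1,v_2)$ & $c^1_{v_1}\le c^1_{v_2}\le c^2_{v_1}$ and $c_u=(uH,0)$\\
$\kw{piece}(v_1,\dots,v_j)$ & $c_u=(u-1,u)$\\
$\kw{mark}_a(v_1,v_2)$ & $c^1_{v_1}\le c^1_u\le1$ and $c^2_u=0$\\
$\kw{eval}_a(v)$ & $c^2_u=0$\\
\bottomrule
\end{tabular}
\caption{Constraints for an executed node. The variables $w$ and $\rd w$ share a
binder. Boolean-valued operations are written out by cases.}
\label{fig:constraints}
\end{figure}

Each query node $u$ has a triple $(a_u,\kappa_u,t_u)$ of terms. It is
$(a,c_v,c_u^1)$ for $\kw{eval}_a(v)$, and $(a,(c^1_{v_1},c^1_u),c^1_{v_2})$ for
$\kw{mark}_a(v_1,v_2)$. An assignment \emph{describes} a trace if $d_u$ holds
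exactly at the executed nodes and their codes represent their values. In that
case an executed query $u$ records $(a_u,X,t_u)$, where $\kappa_u$ represents
$X$.

\begin{lemma}\label{lem:trace}
Every model of $\Tr(e)$ describes a trace of $e$, and every trace of $e$ is
described by a model.
\end{lemma}

\section{Sparse reduction}\label{sec:sparse}

It remains to say that the observations of a trace come from a valuation set. We
first replace valuations by a few point masses, then express queries as sum
terms, and finally remove the sum terms.

\subsection{Replicating executions with few masses}

\begin{definition}
A \emph{sparse profile} is a finite list of triples $(\alpha_i,x_i,\mu_i)$, where
$\alpha_i$ is an agent, $0<x_i\le1$, $\mu_i\ge0$, and the masses $\mu_i$ of each
agent sum to $1$. It \emph{satisfies} $(a,X,t)$ if $W_a(X)=t$, where
\[W_a(X)=\sum\{\mu_i:\alpha_i=a,\ x_i\in X^\circ\}.\]
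\end{definition}

\begin{theorem}\label{thm:sparse}
Fix $m$ observations.
\begin{enumerate}
\item If a valuation set satisfies them, so does a sparse profile with at most
$m+n$ triples.
\item If a sparse profile with $K$ triples satisfies them, so does a piecewise
uniform valuation set supported on at most $K$ intervals in total.
\end{enumerate}
\end{theorem}

The replication theorem of~\cite{faster}, which builds on Kurokawa, Lai, and
Procaccia~\cite{klp}, gives each agent an interval for every point in the
execution. Here an agent needs only one mass for each of its own observations,
and one more.

\subsection{Queries as sums}

Let $e$ have $q$ query nodes, and put $K=q+n+2$. The formula $\Mass(e)$ has
variables $\alpha_i,x_i,\mu_i,\lambda_i$ for $i\le K$, and $\omega_u$ for each
$\kw{piece}$ node $u$. It asserts that $\omega_u=u$ if $d_u$ holds and
$\omega_u=0$ otherwise, and that
\[\alpha_i\in\{1,\dots,n\},\qquad 0<x_i\le1,\qquad\mu_i\ge0,\qquad
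  \lambda_i=\cP[-x_i].\]
Here $\cP$ has the entries $(-c_v^2,\omega_u)$ and $(-c_v^1,-\omega_u)$ for each
child $v$ of each $\kw{piece}$ node $u$. The condition on $\alpha_i$ takes
$O(\log n)$ symbols: write $\alpha_i=1+\sum_{0\le h<\log_2n}\delta_h\le n$ with
fresh variables $\delta_h\in\{0,2^h\}$.

By Lemma~\ref{lem:disjoint}, the \emph{label} $\lambda_i$ will be the number of
the one $\kw{piece}$ node whose piece contains $x_i$, or $0$ if there is none.
We file each mass twice, by position and by label. That is, the list $\cM$ has
the entries
\[(\alpha_iH+x_i,\ \mu_i)\quad\text{and}\quad(\alpha_iH+\lambda_i,\ \mu_i)
  \qquad(i\le K),\]
and for a code $c$ we define
\[\val(a,c)=\cM(aH+c^1,\ aH+c^2].\]

\begin{lemma}\label{lem:val}
Let $e$ be disjoint, and take an assignment that describes a trace and satisfies
$\Mass(e)$. If $a$ is an agent and $c$ represents an interval or piece $X$, then
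$\val(a,c)=W_a(X)$.
\end{lemma}

\begin{example}
Suppose $H=100$ and agent 2 has mass $1/4$ at $0.3$, inside a piece formed at
node 17. This mass has the keys $200.3$ and $217$. A query by agent 2 on
$[0,1/2]$ sums the keys in $(200,200.5]$. A query on the piece sums the keys in
$(216,217]$, however many intervals the piece has. \qed
\end{example}

Let $\Phi_0(e)$ be the conjunction of $\Tr(e)$, $\Mass(e)$, and
\begin{gather}
\bigwedge_{a=1}^n\val(a,(0,1))=1,\qquad
\bigwedge_{u\text{ a query}}\bigl(d_u\Rightarrow\val(a_u,\kappa_u)=t_u\bigr),
\label{eq:obs}\\
\val\bigl(a^*,\load(c^1_{\mathrm{root}}+a^*)\bigr)<
\val\bigl(a^*,\load(c^1_{\mathrm{root}}+b^*)\bigr),\label{eq:envy}
\end{gather}
where $a^*,b^*$ are variables constrained to lie in $\{1,\dots,n\}$.
Formula~(\ref{eq:envy}) says that $a^*$ envies $b^*$.

\subsection{Eliminating sums}\label{sec:sums}

\begin{lemma}\label{lem:sums}
Let $\cL$ have $m$ entries and put $M=m+m'$. The conjunction of $m'$ equations
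$g_j=\cL[z_j]$, where the keys, weights, $g_j$ and $z_j$ are variables, is
equivalent to an existential formula of linear real arithmetic of size
$O(M\log M)$, computable in polynomial time.
\end{lemma}

To obtain $\Phi(e)$ from $\Phi_0(e)$, name every key, weight, sum term and
argument of a sum term by a fresh variable. Then apply Lemma~\ref{lem:sums} to
each of $\cH^1,\cH^2,\cP,\cM$ and drop the existential quantifiers. We arrive at
our main theorem.

\begin{theorem}\label{thm:main}
Let $e$ be a disjoint protocol of size $N$ with polynomial operations, for any
number of agents. The quantifier-free formula $\Phi(e)$ has size $O(N\log N)$,
is computable in polynomial time, and satisfies
\[e\vDash E\quad\text{if and only if}\quad\vDash\neg\Phi(e).\]
It is linear if the operations of $e$ are linear. Its models describe exactly
the envious runs of $e$, and each model yields a piecewise uniform
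counterexample with at most $q+n+2$ intervals in total.

If $e$ is not disjoint, the same holds for a formula of size $O(nN\log N)$.
\end{theorem}

\begin{proof}[sketch]
A model describes a trace by Lemma~\ref{lem:trace}. By Lemma~\ref{lem:val}, its
masses satisfy the observations of that trace and exhibit envy.
Theorem~\ref{thm:sparse} turns them into valuations. Conversely, an envious run
has at most $q$ observations, and two more record the envy, so $K$ masses
replicate it. \qed
\end{proof}

Other properties need no new argument. Append to the protocol any Boolean Slice
expression about its result, and replace (\ref{eq:envy}) by
$c^1_{\mathrm{root}}=0$.

\begin{corollary}\label{cor:upper}
Envy-freeness of protocols is in coNP for linear operations and in
$\forall\mathbb{R}$ for polynomial operations. For disjoint protocols with
linear operations, it is decidable in time $2^{O(N\log N)}$ times a polynomial.
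\end{corollary}

Here $\forall\mathbb{R}$ is the class of problems that reduce in polynomial time
to validity of quantifier-free formulas over the reals. The time bound is
comparable to the cost of enumerating paths and orders. What
Theorem~\ref{thm:main} gains is the size of the formula.

\section{Lower Bounds}\label{sec:lower}

\subsection{Table lookups}

\begin{definition}
A \emph{table system} consists of positive integers $g(1)<\dots<g(R)$, pairs of
unknowns $(\xi_j,\zeta_j)$ for $1\le j\le k$, and non-strict linear inequalities
in the unknowns with integer coefficients. A \emph{solution} satisfies the
inequalities and makes every pair equal to $(\beta,g(\beta))$ for some
$\beta\in\{1,\dots,R\}$. Its \emph{size} is $R+k$ plus the number of terms in
the inequalities.
\end{definition}

Call a protocol \emph{simple} if it is disjoint, has two agents and one
conditional, has no constant points other than $0$ and $1$, never gets stuck,
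and allocates the whole cake.

\begin{lemma}\label{lem:table}
From a table system one can compute in polynomial time a simple protocol with
linear operations, of size linear in that of the system, with the following
properties. The protocol always obtains answers $s_1,\dots,s_{2k}$ to certain
eval queries. For a fixed constant $C$, put
$(\xi_j,\zeta_j)=(Cs_{2j-1},Cs_{2j})$.
\begin{enumerate}
\item In every envious run, these numbers are within $1/3$ of a solution in
every coordinate.
\item Every solution arises in an envious run on valuations with strictly
positive densities.
\end{enumerate}
The constant terms of the inequalities are copied into the protocol and affect
nothing else.
\end{lemma}

The protocol is Cut-Choose with an extra guard that may give the chooser the
wrong half. The guard checks that certain marks of the two agents coincide.
Since both valuations are monotone, the value pairs of such marks are
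comparable coordinatewise, and this confines them to a staircase that spells out
the table. By item~2, our lower bounds do not depend on how a mark query breaks
ties.

\subsection{Formula size}

If P${}={}$NP, a translator for linear protocols could solve the instance and
print $\kw{true}$ or $\kw{false}$. An unconditional lower bound must therefore
restrict the translator. Either of two restrictions is enough. The first is that
constants are copied into the formula without being inspected, as they are in
(\ref{eq:old}) and in $\Phi$. The second is that the formula describes exactly
the envious runs, as $\Phi$ does.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ there are simple protocols $e_k$ and $e_k(t)$,
$t\in\mathbb{Z}$, with linear operations and size $N=\Theta(k)$, where $t$
enters $e_k(t)$ only as a constant, such that the following holds. A
quantifier-free formula $\varphi$ over the reals, with polynomial atoms and
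arbitrary real constants, has size $\Omega(N\log N)$ in each of these cases.
\begin{enumerate}
\item[(a)] For every integer $t$, the formula $\varphi(t,\cdot)$ is satisfiable
if and only if $e_k(t)\nvDash E$.
\item[(b)] The models of $\varphi$, restricted to designated variables, are
exactly the vectors of eval answers in the envious runs of $e_k$.
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:main} is optimal up to a constant factor for disjoint
protocols, in both senses. These protocols have two paths and $\Theta(N)$ marks.
On them, (\ref{eq:old}) has $2^{\Theta(N\log N)}$ conjuncts.

\subsection{Complexity}

\begin{theorem}\label{thm:complete}
Envy-freeness of protocols is coNP-complete for linear operations and
$\forall\mathbb{R}$-complete for polynomial operations. Both problems remain
hard for simple protocols.
\end{theorem}

With large constants, a protocol can even be smaller than the formula it
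encodes.

\begin{proposition}\label{prop:crt}
From a 3-CNF formula with $m\ge2$ clauses one can compute in polynomial time a
simple protocol with linear operations and size $O(m/\log m)$ that is envy-free
if and only if the formula is unsatisfiable.
\end{proposition}

Thus a verifier with exponent $o(N\log N)$ would solve 3-SAT in time $2^{o(m)}$.
We do not offer this as evidence of impossibility, since two manuscripts of
October 2026 announce such 3-SAT algorithms (see~\cite{sh}). The weaker
Satisfiability Hypothesis excludes time $2^{m^{1-\varepsilon}}$ for every
$\varepsilon>0$~\cite{sh}. Under it, no verifier runs in time
$2^{N^{1-\varepsilon}}$ times a polynomial. Theorems~\ref{thm:main},
\ref{thm:lower} and~\ref{thm:complete} use no hypothesis.

\section{Related \& Future Work}\label{sec:rw}

\paragraph{Cake-cutting verification.}
The closest work is~\cite{faster}, from which we take the language, the type
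system and the plan of replacing valuations by simpler ones. That plan goes back
to~\cite{klp}. The type system serves there to prove disjointness of the output.
Here it also shortens the formula. Lester~\cite{lester} verifies protocols in a
more restrictive query model by bounded model checking over the integers.

\paragraph{Compact encodings.}
Merging paths with guard variables is standard in bounded model
checking~\cite{cbmc}. The support bound in Theorem~\ref{thm:sparse} is
Carath\'eodory's argument, used in the same way for probability logic by Fagin,
Halpern, and Megiddo~\cite{fhm}. Checking many memory accesses by sorting them
is due to Gurevich and Shelah~\cite{gs}, and doing so with a permutation network
is common in proof systems~\cite{bcgt}.

\paragraph{Lower bounds.}
Counting components with Milnor's bound~\cite{milnor} is the method of
Ben-Or~\cite{benor}. Packing logarithmically many Boolean variables into one
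unknown, as in Proposition~\ref{prop:crt}, follows Lokshtanov, Marx, and
Saurabh~\cite{lms}.

\paragraph{Conclusions and future work.}
We have determined the size of verification conditions for disjoint protocols,
in the two senses of Theorem~\ref{thm:lower}, and the complexity class of the
problem. We have not determined the best running time, or whether the factor $n$
is needed for protocols that are not disjoint. Only experiments can show how
solvers behave on $\Phi(e)$. Finally, Slice has no loops or procedures. It would
need them to express recent protocols for arbitrary $n$, such as
Aziz's~\cite{aziz}, concisely.

\appendix
\section{Appendix}

\subsection{Disjointness}

\begin{proof}[Lemma~\ref{lem:disjoint}]
We define functions $[0,1]\to\mathbb{N}$ and compare them pointwise. For a value
$v$, let $\chi(v)$ be the indicator of $(l,r]$ if $v$ is the affine interval
$[l,r]$, the sum over the components if $v$ is a tuple, and zero otherwise. Let
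$\chi(e)$ be the sum of $\chi$ over the literals of $e$. For a trace $D$, let
$\theta(D)$ be the sum of $\chi$ over all arguments of executed $\kw{piece}$
nodes.

Suppose $\Gamma;\Delta\vdash e:\tau$, and $D$ evaluates $e$ to $v$ in a
well-typed environment $\sigma$. We show by induction that
\[\chi(v)+\theta(D)\le\chi(e)+\sum_{w\in\operatorname{dom}\Delta}\chi(\sigma(w)).\]
This is clear for literals and affine variables. Variables of $\Gamma$ have
$\chi=0$.

For a tuple, operation, query, $\kw{divide}$ or $\kw{piece}$, add the hypotheses
for the arguments, whose affine contexts are disjoint. Then note that $\chi$ of
the result, plus the node's own contribution to $\theta$, is at most the sum of
$\chi$ over the arguments. For $\kw{divide}$ this holds because $(l,r]$ is the
disjoint union of $(l,y]$ and $(y,r]$.

For a conditional, add the hypotheses for the guard and the branch taken. For a
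$\kw{split}$, add those for $e_1$ and $e_2$. The newly bound affine variables
contribute at most $\chi(v_1)$ to the right side, where $v_1$ is the value of
$e_1$, and $\chi(v_1)$ also occurs on the left.

For a disjoint protocol, we conclude $\theta(D)\le\chi(e)\le1$. \qed
\end{proof}

\subsection{Constraints}

\begin{proof}[Lemma~\ref{lem:trace}]
Fix a model. Suppose $d_u$ holds, and $\sigma$ is a well-typed environment in
which each variable's value is represented by its binder's code. We show by
induction that the expression at $u$ has a trace in $\sigma$ that the model
describes on the subtree of $u$.

Literals and variables are immediate. At a conditional, the hypothesis for the
guard shows that $d$ is true at the branch taken. It is false throughout the
other branch. At any other node, $d$ is true at all subexpressions, and we apply
the hypothesis to them in order.

For a $\kw{split}$ with $j\ge2$ binders, typing shows that $v_1$ returns a
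$j$-tuple, whose code is some $(u'H,0)$. Then $\load(u'H+i)$ represents its
$i$th component. So the extended environment meets the hypothesis for $v_2$. The
case $j=1$ is direct. For $\kw{divide}$, the constraint contains the side
condition, and the two cells represent the two intervals. A query may return
$c^1_u$, since traces require only the range condition for marks, which the
constraint contains. Tuples, pieces and operations follow from the definition of
representation.

Conversely, take a trace and tag each tuple and each nonliteral piece with the
node that created it. Make $d$ true at the executed nodes. Give these nodes and
their binders the codes of their values, using the tags, and give all other
nodes the code $(0,0)$. No node is executed twice, so this is well defined. Each
line of Figure~\ref{fig:constraints} then restates an evaluation rule, and the
constraints on $d$ restate the control flow. \qed
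\end{proof}

\subsection{Sparse reduction}

\begin{proof}[Theorem~\ref{thm:sparse}]
(1) Fix an agent $a$ with $m_a$ observations. Let $0=p_0<\dots<p_k=1$ include
all their endpoints, and put $\nu_h=V_a[p_{h-1},p_h]$. For an observed $X$, each
$(p_{h-1},p_h]$ is contained in $X^\circ$ or disjoint from it. So $\nu$ is a
nonnegative solution of the $m_a+1$ equations
\[\sum_h\nu_h=1,\qquad
  \sum_{h:\,p_h\in X^\circ}\nu_h=t\quad\text{for each observation }(a,X,t).\]
A basic nonnegative solution $\nu'$ has at most $m_a+1$ nonzero entries. Use the
triples $(a,p_h,\nu'_h)$ for these entries, and sum over $a$.

(2) Merge triples with the same agent and position, and discard zero masses.
Choose $\delta>0$ smaller than every positive distance between two points among
$0$, the $x_i$ and the observed endpoints. Give agent $\alpha_i$ density
$1/\delta$ on $[x_i-\delta\mu_i,x_i]$. One agent's intervals are disjoint, lie in
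the cake, and have total value $1$. Such an interval lies in an observed $X$ if
$x_i\in X^\circ$, and otherwise meets $X$ in at most one point. Hence
$V_a(X)=W_a(X)$. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:val}]
A child of an executed $\kw{piece}$ node $u$, with value $[l,r]$, contributes
\[u\,\bigl(\mathbf 1[x\le r]-\mathbf 1[x\le l]\bigr)=u\,\mathbf 1[x\in(l,r]]\]
to $\cP[-x]$. Children of other $\kw{piece}$ nodes contribute zero. By
Lemma~\ref{lem:disjoint}, at most one contribution is nonzero. So $\lambda_i=u$
if $x_i\in X_u^\circ$ for the piece $X_u$ formed at an executed node $u$, and
$\lambda_i=0$ if there is no such node.

All keys of agent $a$ in $\cM$ lie in $[aH,aH+N+1]$, and these ranges are
disjoint for different agents. If $c=(l,r)$ with $0\le l\le r\le1$, no label lies
in $(l,r]$. So $\val(a,c)$ sums the masses of $a$ with $x_i\in(l,r]$. If
$c=(u-1,u)$, no position lies in $(u-1,u]$, because $u\ge2$. So $\val(a,c)$ sums
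the masses of $a$ with $\lambda_i=u$. \qed
\end{proof}

\begin{proof}[Lemma~\ref{lem:sums}]
Form a record $(\text{key},0,\text{weight})$ for each entry and a record
$(z_j,1,g_j)$ for each equation. Pad with records $(0,0,0)$ until their number
is a power of two. There is an explicit network of $O(M\log M)$ two-input
switches whose settings realize every permutation of its inputs~\cite{waksman}.
Each switch is a constant-size formula saying that two new records equal two
earlier ones in some order.

Assert that consecutive outputs $(y_h,b_h,w_h)$ are in nondecreasing
lexicographic order of $(y_h,b_h)$. Introduce running sums with $S_0=0$. If
$b_h=0$, assert $S_h=S_{h-1}+w_h$. If $b_h=1$, assert $S_h=S_{h-1}$ and
$w_h=S_h$.

A sorting permutation always exists. In any sorted order, the entries preceding
$(z_j,1,g_j)$ are exactly those with key at most $z_j$. So the assertions can be
satisfied if and only if $g_j=\cL[z_j]$ for all $j$. \qed
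\end{proof}

\begin{proof}[Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sums}, the models of $\Phi(e)$ project onto those of
$\Phi_0(e)$.

\emph{Models give envious runs.} A model of $\Phi_0(e)$ describes a trace by
Lemma~\ref{lem:trace}. Let $(A_1,\dots,A_n)$ be its result. By
Lemma~\ref{lem:val} and (\ref{eq:obs}), the $K$ triples form a sparse profile
satisfying the trace's observations. By (\ref{eq:envy}),
$W_{a^*}(A_{a^*})<W_{a^*}(A_{b^*})$. Add these two values as observations and
apply Theorem~\ref{thm:sparse}(2). The trace is an envious run on the resulting
valuation set.

\emph{Envious runs give models.} Suppose $a^*$ envies $b^*$ in a run. Take a
model of $\Tr(e)$ describing it. To its observations add the values
$V_{a^*}(A_{a^*})$ and $V_{a^*}(A_{b^*})$. Theorem~\ref{thm:sparse}(1) gives a
profile with at most $K$ triples, which we pad with zero masses. Set $\omega_u$
and $\lambda_i$ as $\Mass(e)$ prescribes. Lemma~\ref{lem:val} then gives
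(\ref{eq:obs}) and (\ref{eq:envy}).

\emph{Size.} The four lists have $O(N)$ entries, and $O(N)$ sum terms occur. The
conditions that variables range over agents take $O(N\log n)$ symbols, and the
rest of $\Phi_0(e)$ takes $O(N)$. Lemma~\ref{lem:sums} adds $O(N\log N)$. Since
$H$ is a constant, a product of variables can only come from an operation of
$e$.

\emph{Protocols that are not disjoint.} Only Lemma~\ref{lem:val} used
disjointness, so it suffices to redefine $\cM$. Drop the labels, and let $\cM_0$
consist of the entries $(\alpha_iH+x_i,\mu_i)$. For each $\kw{piece}$ node $u$,
use a permutation network to sort its children's codes as
$(l_1,r_1),\dots,(l_j,r_j)$ with $l_1\le\dots\le l_j$. Introduce
\[\rho_0=0,\qquad\rho_h=\max(\rho_{h-1},r_h),\qquad l'_h=\max(\rho_{h-1},l_h).\]
These constraints can always be satisfied. If $u$ is executed, then
$(l'_h,\rho_h]$ is the part of $(l_h,r_h]$ not covered by earlier intervals. So
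these sets partition $X_u^\circ$. Let $\cM$ consist of $\cM_0$ and, for all $a$
and $u$, an entry with key $aH+u$ and weight
$\sum_h\cM_0(aH+l'_h,aH+\rho_h]$. The conclusion of Lemma~\ref{lem:val} holds
again. There are now $O(nN)$ entries and sum terms, and $\log(nN)=O(\log N)$.
\qed
\end{proof}

\begin{proof}[Corollary~\ref{cor:upper}]
Write equations as pairs of inequalities. A truth assignment to the atoms and
Boolean variables of a linear formula gives a system of strict and non-strict
linear inequalities, whose feasibility is decidable in polynomial time. Guess
the assignment for coNP, or try all of them for the time bound. Membership in
$\forall\mathbb{R}$ is immediate from Theorem~\ref{thm:main}. \qed
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Lemma~\ref{lem:table}]
Let $C=8k\,g(R)$. Let $\Lambda\ge1$ bound, for each inequality, the sum of the
absolute coefficients of its unknowns, and put $\varepsilon=1/(3\Lambda)$. In
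the program below, a rational number $r$ stands for
$r\cdot\kw{eval}_1(\rd{J_0})$. The two middle lines are written out for
$i=1,\dots,2k$.
\[
\begin{array}{l}
\kw{let}\ J_0=\kw{split}\ \kw{cake}\ \kw{in}\\
\kw{let}\ I_i,J_i=\kw{split}\
  \kw{divide}(J_{i-1},\kw{mark}_1(\rd{J_{i-1}},1/(4k)))\ \kw{in}\\
\kw{let}\ s_i=\kw{split}\ \kw{eval}_2(\rd{I_i})\ \kw{in}\\
\kw{if}\ (s_1+\dots+s_{2k}\le1/2)\wedge\neg G\
  \kw{then}\ (\kw{piece}(I_1,\dots,I_{2k}),\kw{piece}(J_{2k}))\\
\kw{else}\ (\kw{piece}(J_{2k}),\kw{piece}(I_1,\dots,I_{2k}))
\end{array}
\]
Agent 1 values $J_{i-1}$ above $1/(4k)$, so each of these marks exists and falls
inside $J_{i-1}$. Agent 1 values both final pieces at $1/2$. So a run is envious
exactly when $G$ is true and $\sum_is_i<1/2$.

Define the \emph{corners}
\[A_\beta=(\beta,g(\beta)),\qquad B_\beta=A_\beta+(1-\varepsilon,\varepsilon)
  \qquad(1\le\beta\le R).\]
The sequence $A_1,B_1,A_2,\dots,B_R$ increases strictly in both coordinates. The
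\emph{test points} are the corners and the points $(\xi_j,\zeta_j)$ and
$(\xi_j+1-\varepsilon,\zeta_j+\varepsilon)$. The guard $G$ is the conjunction of
the system's inequalities, the bounds $1\le\xi_j\le R$, and the equations
\[\kw{mark}_1\bigl(\rd{J_0},\tfrac12+\tfrac{\xi}{4C}\bigr)=
  \kw{mark}_2\bigl(\rd{J_0},\tfrac12+\tfrac{\zeta}{4C}\bigr)
  \qquad\text{for each test point }(\xi,\zeta).\]
Test points always lie in $[0,2C]^2$, so these marks always exist. The protocol
is therefore simple, and it has linear size.

(1) Suppose $G$ is true, and write $F_a(y)=V_a[0,y]$. Each test point
$(\xi,\zeta)$ has a position $y$ with $F_1(y)=\frac12+\frac\xi{4C}$ and
$F_2(y)=\frac12+\frac\zeta{4C}$. Both functions are nondecreasing, so any two
test points are comparable coordinatewise.

Let $p=(\xi_j,\zeta_j)$, $p'=p+(1-\varepsilon,\varepsilon)$ and
$\beta=\lfloor\xi_j+\varepsilon\rfloor\in\{1,\dots,R\}$. Since
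$\xi_j<\beta+1-\varepsilon$, we have $p\le B_\beta$. Since
$\xi_j+1-\varepsilon>\beta$, we have $p'\ge A_\beta$. Together these give
$|\zeta_j-g(\beta)|\le\varepsilon$. If $\xi_j>\beta+\varepsilon$, then $\beta<R$
and $p'\ge A_{\beta+1}$, so
\[g(\beta)+1\le\zeta_j+\varepsilon\le g(\beta)+2\varepsilon,\]
which is false. Hence also $|\xi_j-\beta|\le\varepsilon$.

Rounding each pair to its $A_\beta$ changes the value of each inequality by at
most $\Lambda\varepsilon<1$. The rounded values are integers, so the
inequalities still hold.

(2) Given a solution, define $s_i$ from it. Then $s_i>0$ and
$\sum_is_i\le2k\,g(R)/C=1/4$. For $0\le i\le2k$, put
\[F_1(i/(4k))=i/(4k),\qquad F_2(i/(4k))=s_1+\dots+s_i.\]
Choose $2R$ increasing positions in $(1/2,1)$. At the position for the corner
$(\xi,\zeta)$, put $F_1=\frac12+\frac\xi{4C}$ and $F_2=\frac12+\frac\zeta{4C}$.
Put $F_1(1)=F_2(1)=1$ and interpolate linearly. Both functions are strictly
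increasing. On these valuations the protocol obtains the answers $s_i$ and every
test point is a corner. So $G$ is true and the run is envious. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:lower}]
Milnor's theorem~\cite{milnor} implies that the common zero set in
$\mathbb{R}^D$ of polynomials of degree at most $d$ has at most $d(2d-1)^{D-1}$
connected components.

Let $\varphi$ have size $M$. Name its subterms by variables, and express its
atoms through connectives and atoms of the form $z\ge0$. Give each subformula a
variable $b$ with $b(1-b)=0$. For an atom $z\ge0$, impose
\[b(z-y^2)=0,\qquad(1-b)(zy'^2+1)=0\]
with fresh $y,y'$. Express $\wedge$ and $\neg$ by $b=b_1b_2$ and $b=1-b_1$, and
set $b=1$ at the root. This gives equations of degree at most 4 in $O(M)$
variables whose solutions project onto the models of $\varphi$. A continuous map
cannot increase the number of components. So every projection of the models has
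at most $2^{O(M)}$ components.

Take the table system with $k$ pairs, $R=k$, $g(\beta)=\beta$ and no
inequalities. Let $e_k$ be its protocol from Lemma~\ref{lem:table}. Let $e_k(t)$
be the protocol obtained after adding the equation
\[2\sum_{j=1}^kk^{j-1}(\xi_j-1)=t.\]
For $0\le t<2k^k$, this system is solvable exactly when $t$ is even. In case (a),
the projection of the models to $t$ thus has at least $k^k$ components.

In case (b), the vectors $(\xi_1,\dots,\xi_k)$ of envious runs lie in $k^k$
disjoint closed cubes and meet every one of them. Again there are at least $k^k$
components. In both cases $M=\Omega(k\log k)$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:complete}]
Membership is Corollary~\ref{cor:upper}. Positive 1-in-3 SAT asks for a $0/1$
solution of equations $x+y+z=1$, and is NP-complete~\cite{schaefer}. It is a
table system with $R=2$ and $g(\beta)=\beta$, taking $\xi_j-1$ as the $j$th
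variable. Lemma~\ref{lem:table} gives coNP-hardness.

It is $\exists\mathbb{R}$-complete to decide whether equations of the forms
$x=1$, $x+y=z$ and $xy=1$ have a solution with all variables in
$[1/2,2]$~\cite{aam}. Pad to $2k$ variables and use the program in the proof of
Lemma~\ref{lem:table}. Let $G$ assert these equations and bounds for
$x_i=16k\,s_i$. An envious run gives a solution. A solution has $s_i>0$ and
$\sum_is_i\le1/4$, so it is realized by valuations with an envious run. \qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:crt}]
First pass to positive 1-in-3 SAT with $O(m)$ equations. A clause
$l_1\vee l_2\vee l_3$ becomes
\[\neg l_1+a+b=b+l_2+c=c+d+\neg l_3=1\]
with fresh $a,b,c,d$. The negation of $x$ becomes a variable $x'$ with
$x+x'+z=1$ and $z+z+z'=1$. From now on $m\ge4$ is the number of equations.

Let $w=\lfloor\frac12\log_2m\rfloor$ and $W=2^w$. Arrange the variables as
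$x_{i,j}$ in $r=\lceil3m/w\rceil$ rows $x_i\in\{0,1\}^w$. Write the left side of
equation $\gamma$ as $\tau_\gamma=\sum_{h=1}^3x_{i_h(\gamma),j_h(\gamma)}$. Its
\emph{shape} is $(j_1(\gamma),j_2(\gamma),j_3(\gamma))$. Number the $m_s$
equations of shape $s$ by $\nu(\gamma)=0,\dots,m_s-1$.

Assign the first $w^3$ primes to the shapes. Let $Q_s$ be the least power of the
prime for $s$ that is at least $4^{m_s}$, and let $Q=\prod_sQ_s$. Then
$\log_2Q\le2m+O(w^3\log(w+1))=O(m)$.

By the Chinese remainder theorem we can compute integers $T_h(b)$, $a_{i,h}$ and
$t$ in $[0,Q)$, for $b\in\{0,1\}^w$ and $h=1,2,3$, such that for every shape
$s=(s_1,s_2,s_3)$,
\[T_h(b)\equiv b_{s_h},\qquad
  a_{i,h}\equiv\sum_{\gamma:\,i_h(\gamma)=i}4^{\nu(\gamma)},\qquad
  t\equiv\sum_\gamma4^{\nu(\gamma)}\pmod{Q_s}.\]
In these sums and the next, $\gamma$ ranges over the equations of shape $s$. We
get
\[\sum_{i,h}a_{i,h}T_h(x_i)\equiv\sum_\gamma4^{\nu(\gamma)}\tau_\gamma\pmod{Q_s}.\]
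The right side is a base-4 numeral below $Q_s$ with digits $\tau_\gamma$. So all
the equations hold if and only if
\[\sum_{i,h}a_{i,h}T_h(x_i)=t+Q\,Z\]
for an integer $Z$. Such a $Z$ lies in $[0,3rQ)$, so it has $D=O(m/\log m)$
digits in base $W$.

Identify $b$ with an integer in $[0,W)$. For $\beta=(h-1)W+b+1$, define
$g(\beta)=\beta Q+T_h(b)$. This is an increasing table with $R=3W$. Use pairs
$(\xi_{i,h},\zeta_{i,h})$ and pairs $(\xi'_d,\zeta'_d)$ for $0\le d<D$, subject
to
\begin{gather*}
\xi_{i,1}\le W,\qquad\xi_{i,h}=\xi_{i,1}+(h-1)W,\qquad\xi'_d\le W,\\
\sum_{i,h}a_{i,h}(\zeta_{i,h}-Q\,\xi_{i,h})=t+Q\sum_dW^d(\xi'_d-1).
\end{gather*}
Here $\xi_{i,1}-1$ encodes the row $x_i$, and $\zeta_{i,h}-Q\,\xi_{i,h}=T_h(x_i)$.
So this table system is solvable exactly when the instance is. It has size
$O(W+r+D)=O(m/\log m)$, and its numbers have $O(m)$ bits. Apply
Lemma~\ref{lem:table}. \qed
\end{proof}

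\end{document}
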